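\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[text={6.5in,8.6in},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\GM}{\mathbb{G}_M^s}
\newcommand{\Ls}{(-\Delta_M)^s}
\newcommand{\Tor}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Fractional Porous Medium Equation on $s$-nonparabolic manifolds]{The Fractional Porous Medium Equation on $s$-nonparabolic manifolds: uniqueness and two-sided smoothing estimates}
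\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional porous medium equation; weak dual solutions; measure data; uniqueness; smoothing effects; partial balayage}
\subjclass[2020]{Primary: 35R01. Secondary: 35K65, 35A02, 35R11, 31C12, 58J35.}

\begin{abstract}
We consider the Fractional Porous Medium Equation on a complete, noncompact Riemannian manifold, assuming only that the fractional Green function exists. Every nonnegative Radon measure whose Green potential is not identically infinite generates exactly one weak dual solution. For every datum and every time we determine the supremum of this solution, up to factors that depend only on the exponent of the nonlinearity. When the Ricci curvature is bounded below, it follows that the solution is bounded if and only if the averages of the datum over unit balls are bounded. The known logarithmic decay bound on the hyperbolic space is shown to be the exact rate for every nontrivial datum of finite mass. We also prove that mass is conserved if and only if the manifold is stochastically complete.
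\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete, connected, noncompact Riemannian manifold of dimension $N\ge2$, and let $0<s<1<m$. This paper concerns nonnegative solutions of the Cauchy problem for the Fractional Porous Medium Equation (FPME)
\begin{equation}\label{FPME}
\begin{cases}
\partial_t u+\Ls(u^m)=0 & \text{in }(0,\infty)\times M,\\
u(0,\cdot)=\mu & \text{in }M.
\end{cases}
\end{equation}
Here $\Ls$ is defined by the spectral theorem and $\mu$ is a nonnegative Radon measure. We ask for which data \eqref{FPME} is well posed in the \emph{weak dual} sense, that is, after applying $(-\Delta_M)^{-s}$ to the equation. We also ask how large $\|u(t)\|_\infty$ is. Both questions are answered assuming only that $(-\Delta_M)^{-s}$ has a kernel, without which the dual problem cannot be formulated.

In $\R^N$ the basic theory of the FPME is due to de Pablo, Quir\'os, Rodr\'iguez and V\'azquez \cite{dPQRV}. Finite measures were treated in \cite{V1,GMP1} by the potential method that Pierre \cite{Pi} devised for $s=1$; see \cite{GMP2} for $s=1$ on negatively curved manifolds. Bounded distributional solutions in $\R^N$ are unique by \cite{GMP3}, and Chang \cite{Ch} has recently proved existence and uniqueness of energy solutions with $L^{m+1}$ data for general Dirichlet forms. These uniqueness theorems concern solutions which, at least for positive times, are bounded or have finite energy. Weak Dual Solutions (WDS), introduced by Bonforte and V\'azquez \cite{BV1,BV2}, need have neither property. The Green function approach to smoothing effects also originates in \cite{BV1,BV2}, and was developed for general operators in \cite{BE}.

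Our starting point is the work of Berchio, Bonforte, Grillo and Muratori \cite{BBGM}, which followed the study of the hyperbolic space in \cite{BBGG}. They assume a lower Ricci bound and the Euclidean Faber-Krahn inequality. For data in a space $L^1_{\GM}(M)$, defined by integrability against the Green function \emph{uniformly in the pole}, they construct a WDS and bound it from above. Their long-time estimates require $M$ to be a Cartan-Hadamard manifold. The closest subsequent work that we know of is that of von Criegern, Grillo and Monticelli \cite{CGM}, which extends \cite{GMoP}. When ${\rm Ric}\ge0$, they obtain existence and local smoothing for functions that are integrable against the Green function with one fixed pole. They obtain global bounds under further uniformity conditions on the volume and on the datum, and they show that solutions may otherwise be unbounded. Graphs are considered in \cite{BSV}. In both \cite{BBGM} and \cite{CGM}, uniqueness is obtained only among limits of monotone approximations. Uniqueness of WDS, existence of fundamental solutions and conservation of mass are posed as open problems in \cite[Section 7]{BBGM}.

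We solve these three problems, and we replace the upper smoothing bounds by a two-sided one.
\begin{itemize}
\item Existence and uniqueness of WDS hold with no curvature bound and no functional inequality, for every measure whose potential is not identically infinite (Theorem \ref{thm-wp}). The dual problem has no meaning for any other measure.
\item For each such datum and each $t>0$, $\|u(t)\|_\infty$ is comparable to a quantity obtained from a stationary obstacle problem (Theorem \ref{thm-two}). The constants depend \emph{only on $m$}. To our knowledge this is new also in $\R^N$.
\item Under a lower Ricci bound we deduce explicit upper and lower estimates, and a necessary and sufficient condition for boundedness (Theorem \ref{thm-ricci}). The bounds of \cite{BBGM} in terms of the datum follow under weaker hypotheses, and the short-time one holds with the Green-weighted norm replaced by the smaller quantity $\sup_x\mu(B_1(x))$ (Corollary \ref{cor-FK}).
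\item Conservation of mass is equivalent to stochastic completeness (Theorem \ref{thm-mass}).
\end{itemize}
Unlike \cite{CGM}, we do not treat $s=1$ or more general nonlinearities.

Global bounds for the Green function are not available in this generality. Their place is taken by a comparison principle for the potentials of two arbitrary WDS. To prove it, we average one solution in space and time, which by convexity gives a subsolution, as for convex Hamilton-Jacobi equations. We then show that the value of an obstacle problem, whose obstacle is the difference of the potentials, cannot increase in time. The two-sided estimate follows by comparing $u(t)$ with the \emph{partial balayage} of $\mu$. For the Laplacian this notion is studied by Gustafsson and Sakai \cite{GS}, and the same obstacle problem is known to govern the limit $m\to\infty$, see \cite{CF,V2}. Here it is used at fixed $m$.

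Section \ref{sec-main} contains the assumptions, the definitions and the statements. The linear potential theory is developed in Section \ref{sec-pot}, and partial balayage in Section \ref{sec-data}. Section \ref{sec-comp} is devoted to the comparison principle and to approximate solutions. The main results are proved in Section \ref{sec-proofs}, and Section \ref{sec-open} mentions some remaining questions.

\section{Preliminaries and main results}\label{sec-main}

\subsection{Notation}
We write ${\rm d}x$ for the Riemannian measure, $|E|$ for the volume of $E$, $r(x,y)$ for the distance and $B_R(x)$ for open balls. We fix concentric balls $D_j$ of radius $j\in\mathbb N$. Measures are nonnegative Radon measures, and a function $f\ge0$ is identified with $f\rd x$. Relations between functions or sets are understood up to null sets, and $\|\cdot\|_q$ is the norm of $L^q(M)$. The minimal heat kernel is $p_t(x,y)$, and $P_t$ is the heat semigroup; see \cite{Gr} for their standard properties. The letter $C$ denotes positive constants that may change at each occurrence. Finally,
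\[
\alpha:=\frac1{m-1},\qquad \vartheta_1:=\frac1{2s+N(m-1)} .
\]

\subsection{Geometric assumptions}
The following hypothesis is in force throughout the paper.

\begin{assum}\label{A-np}
$M$ is complete, connected, noncompact, of dimension $N\ge2$, and $s$-nonparabolic, meaning that
\[
\GM(x,y):=\frac1{\Gamma(s)}\int_0^\infty p_t(x,y)\,t^{s-1}\rd t<\infty\qquad\text{for all }x\ne y .
\]
\end{assum}

The next two hypotheses are used only where they are mentioned.

\begin{assum}\label{A-ric}
${\rm Ric}(M)\ge-(N-1)k$ for some $k\ge0$.
\end{assum}

\begin{assum}\label{A-FK}
There is $c>0$ such that the first Dirichlet eigenvalue of every relatively compact open set $D$ satisfies $\lambda_1(D)\ge c\,|D|^{-2/N}$.
\end{assum}

Assumptions \ref{A-ric} and \ref{A-FK} together form the standing hypothesis of \cite{BBGM}. As recalled in \cite[Section 2.2]{BBGM}, Assumption \ref{A-FK} implies
\begin{equation}\label{FK-cons}
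p_t(x,y)\le C\,t^{-N/2},\qquad |B_R(x)|\ge C^{-1}R^N\qquad\text{for all }t,R>0,\ x,y\in M,
\end{equation}
with $C=C(N,c)$. In particular it implies $s$-nonparabolicity.

\subsection{Admissible data and Weak Dual Solutions}
The potential of a measure $\mu$ is
\[
G\mu(x):=\int_M\GM(x,y)\rd\mu(y).
\]
We call $\mu$ \emph{admissible} if $G\mu\in L^1_{loc}(M)$. A function $f$ of either sign is admissible if $|f|$ is. By Lemma \ref{lem-local}, admissibility is equivalent to $G\mu\not\equiv\infty$, and also to the finiteness, for one or for every $x_0\in M$, of
\[
\|\mu\|_{x_0}:=\mu(B_1(x_0))+\int_{M\setminus B_1(x_0)}\GM(x_0,y)\rd\mu(y).
\]
Thus the admissible functions, normed by $\|\,|f|\,\|_{x_0}$, form the space $L^1_{x_0,\GM}(M)$ of \cite{BBGM}. The data allowed in that paper are the functions for which $\|\mu\|_{\GM}:=\sup_{x_0}\|\mu\|_{x_0}$ is finite, a strictly smaller class by \cite[Proposition 4.2]{BBGM}. We shall see that every finite measure is admissible.

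\begin{defi}\label{def-wds}
Let $\mu$ be admissible and $0<T\le\infty$. A measurable function $u\ge0$ on $(0,T)\times M$ is a WDS to \eqref{FPME} on $(0,T)$ if, for a.e.\ $t\in(0,T)$,
\begin{equation}\label{wds}
Gu(t)+\int_0^tu^m(\tau)\rd\tau=G\mu\qquad\text{a.e.\ in }M .
\end{equation}
\end{defi}

\begin{rem}
In \cite{BBGM,CGM} the datum is a function $u_0$. A WDS is required there to satisfy $u\in C^0([0,T];L^1_{x_0,\GM}(M))$, $u(0)=u_0$, $u^m\in L^1((0,T);L^1_{loc}(M))$, and $\partial_tGu=-u^m$ weakly. By Lemma \ref{lem-local}(a), $Gu$ is then continuous with values in $L^1_{loc}(M)$, and \eqref{wds} follows by integration in time. Hence our uniqueness theorem applies to those solutions. Conversely, when the datum is a function, the solution given by Theorem \ref{thm-wp} has all the properties just listed.
\end{rem}

\subsection{Main results}

\begin{thm}[Existence and uniqueness for all admissible data]\label{thm-wp}
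Let $M$ satisfy Assumption \ref{A-np} and let $\mu$ be admissible. Then \eqref{FPME} has a WDS $u$ on $(0,\infty)$, and every WDS on an interval $(0,T)$ with datum $\mu$ coincides with $u$ there. Moreover, $u$ has a representative with the following properties.
\begin{itemize}
\item[(i)] Identity \eqref{wds} holds for every $t>0$, and $u\in C^0((0,\infty);L^1_{x_0,\GM}(M))$ for all $x_0$. If $\mu$ is a function, continuity holds up to $t=0$, with $u(0)=\mu$.
\item[(ii)] The map $t\mapsto t^\alpha u(t)$ is nondecreasing. For every $t>0$ we have $u(t)\in L^\infty_{loc}(M)$ and
\begin{equation}\label{pointwise}
(m-1)\,t\,u^m(t)\le Gu(t)\le G\mu .
\end{equation}
\item[(iii)] Let $v$ be the WDS with admissible datum $\nu$, and let $t>0$. If $G\mu\le G\nu$, then $Gu(t)\le Gv(t)$. If $\mu\le\nu$, then $u(t)\le v(t)$. In all cases $G[(u(t)-v(t))_+]\le G[(\mu-\nu)_+]$.
\end{itemize}
\end{thm}

In particular, each Dirac mass generates a unique fundamental solution. In the remaining statements $\mu$ is admissible and $u$ is the representative of its WDS described above.

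The smoothing estimate involves two objects from potential theory. For each $\lambda>0$ there is exactly one function $\mu_\lambda$ such that
\begin{equation}\label{bal}
0\le\mu_\lambda\le\lambda,\qquad G\mu_\lambda\le G\mu,\qquad \mu_\lambda=\lambda\ \text{ in }\ \Omega_\lambda:=\{G\mu_\lambda<G\mu\},
\end{equation}
see Proposition \ref{prop-bal}. It is the \emph{partial balayage} of $\mu$ to the level $\lambda$. One may think of spreading $\mu$ until its density is at most $\lambda$, with $\Omega_\lambda$ the region that gets filled. Next, for a measurable set $E\subseteq M$ we let
\begin{equation}\label{torsion}
\Tor(E):=\sup\Big\{\operatorname*{ess\,sup}_MGf:\ f\text{ admissible},\ f\le1\text{ in }M,\ Gf\le0\text{ in }M\setminus E\Big\}\in[0,\infty].
\end{equation}
This is the height of the \emph{fractional torsion function} of $E$, defined through subsolutions: the competitors $\phi=Gf$ satisfy $\Ls\phi\le1$, and $\phi\le0$ outside $E$. Clearly $\Tor(E)$ is nondecreasing in $E$. Neither $\Omega_\lambda$ nor $\Tor$ depends on $m$ or $t$.

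\begin{thm}[Two-sided smoothing estimate]\label{thm-two}
Let $M$ satisfy Assumption \ref{A-np}, and set
\[
\Lambda_\mu(t):=\inf_{\lambda>0}\left[\lambda\vee\left(\frac{\Tor(\Omega_\lambda)}t\right)^{\frac1{m-1}}\right]\in[0,\infty].
\]
Then
\begin{equation}\label{two-sided}
2^{-m\alpha}\,\Lambda_\mu(t)\le\|u(t)\|_\infty\le\left(3\cdot2^{m\alpha}\right)^\alpha\Lambda_\mu(t)\qquad\forall t>0 .
\end{equation}
Moreover, there is $C=C(m)$ such that
\begin{equation}\label{heat-bound}
\|u(t)\|_\infty\le C\left[\|P_\sigma\mu\|_\infty\vee\left(\frac{\sigma^s}t\right)^{\frac1{m-1}}\right]\qquad\forall t,\sigma>0 .
\end{equation}
\end{thm}

Under a curvature bound, $\Lambda_\mu$ can be estimated by means of the maximal averages
\[
\Theta_R(\mu):=\sup_{x\in M}\frac{\mu(B_R(x))}{|B_R(x)|}\in[0,\infty].
\]

\begin{thm}[Explicit estimates under a lower Ricci bound]\label{thm-ricci}
Let $M$ satisfy Assumptions \ref{A-np} and \ref{A-ric}. There is $C=C(N,s,m)$ such that, for all $t,R>0$,
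\begin{equation}\label{ricci}
\frac1C\left[e^{-C\sqrt kR}\,\Theta_R(\mu)\wedge\left(\frac{R^{2s}}{(1+\sqrt kR)^s\,t}\right)^{\alpha}\right]\le\|u(t)\|_\infty\le C\left[e^{CkR^2}\Theta_R(\mu)\vee\left(\frac{R^{2s}}t\right)^{\alpha}\right].
\end{equation}
As a consequence:
\begin{itemize}
\item[(i)] $u(t)$ is bounded for some $t>0$ if and only if it is bounded for all $t>0$, if and only if $\Theta_1(\mu)<\infty$.
\item[(ii)] If $k=0$, then $\|u(t)\|_\infty$ is comparable to $\inf_{R>0}\big[\Theta_R(\mu)\vee(R^{2s}/t)^\alpha\big]$ for all $t>0$, with constants depending only on $N,s,m$.
\item[(iii)] There is $\kappa=\kappa(N,k,s,m)>0$ such that, whenever $\mu\ne0$,
\[
\liminf_{t\to\infty}\ t^{\frac1{m-1}}(\log t)^{-\frac s{m-1}}\|u(t)\|_\infty\ge\kappa .
\]
\end{itemize}
\end{thm}

\begin{cor}[Smoothing effects under the Faber-Krahn inequality]\label{cor-FK}
Let $M$ satisfy Assumptions \ref{A-np} and \ref{A-FK}, and let $\mu\ne0$. The following estimates hold with $C=C(N,c,s,m)$.
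\begin{itemize}
\item[(a)] If $a:=\mu(M)<\infty$, then $\|u(t)\|_\infty\le C\,a^{2s\vartheta_1}t^{-N\vartheta_1}$ for all $t>0$.
\item[(b)] If $a:=\mu(M)<\infty$ and the bottom $\lambda_1(M)$ of the spectrum of $-\Delta_M$ is positive, then, with $C$ depending also on $\lambda_1(M)$,
\[
\|u(t)\|_\infty\le C\,t^{-\frac1{m-1}}\big[\log(t\,a^{m-1})\big]^{\frac s{m-1}}\qquad\forall t\ge e\,a^{1-m}.
\]
\item[(c)] If $a:=\|\mu\|_{\GM}<\infty$, then $\|u(t)\|_\infty\le C\,(a/t)^{1/m}$ for all $t\ge a^{1-m}$.
\item[(d)] If $a:=\sup_x\mu(B_1(x))<\infty$ and Assumption \ref{A-ric} holds, then, with $C$ depending also on $k$,
\[
\|u(t)\|_\infty\le C\left(a^{2s\vartheta_1}t^{-N\vartheta_1}\vee a\right)\qquad\forall t>0 .
\]
\end{itemize}
\end{cor}

\begin{rem}
We compare these statements with earlier ones.
\begin{itemize}
\item In \cite[Theorems 2.6 and 2.7]{BBGM}, the bounds (a) and (c) are proved on Cartan-Hadamard manifolds, and (b) also requires ${\rm sec}(M)\le-\mathsf c<0$. Estimates of type (a) were obtained by other methods as well, see \cite{RS,BE}; we include (a) for completeness.
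\item In \cite{BBGM}, (d) is proved with the larger quantity $a=\|\mu\|_{\GM}$. The gain is strict. In $\R^N$, if $|x_j|=2^j$, the function $\sum_j\one_{B_j(x_j)}$ is bounded and admissible, but its norm $\|\cdot\|_{\GM}$ is infinite. By Theorem \ref{thm-ricci}(i), the condition on $\mu$ in (d) is necessary for boundedness, since unit balls have uniformly bounded volume.
\item Suppose that Assumptions \ref{A-ric} and \ref{A-FK} hold and $\lambda_1(M)>0$, as on $\mathbb H^N$. By (b) and Theorem \ref{thm-ricci}(iii), the supremum of \emph{every} nontrivial solution with $\mu(M)<\infty$ has the exact order $t^{-\alpha}(\log t)^{s\alpha}$ as $t\to\infty$. For $s=1$ on $\mathbb H^N$, see \cite{V3}.
\item Theorem \ref{thm-ricci}(ii) uses neither the noncollapsing nor the uniform volume growth required for the global upper bounds in \cite{CGM}, and it is sharp for each individual datum. For $s=1$ in $\R^N$, estimates in terms of averages of the datum go back to \cite{AC,BCP}.
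\end{itemize}
\end{rem}

Recall that $M$ is stochastically complete if $P_t1\equiv1$. This is the case under Assumption \ref{A-ric}.

\begin{thm}[Conservation of mass]\label{thm-mass}
Let $M$ satisfy Assumption \ref{A-np}. If $M$ is stochastically complete, then $\|u(t)\|_1=\mu(M)$ for all admissible $\mu$ and all $t>0$. Otherwise, $\|u(t)\|_1<\mu(M)$ for all compactly supported $\mu\ne0$ and all $t>0$.
\end{thm}

Linear characterizations of stochastic completeness through $\Ls$ are given in \cite{CH}. Related nonlinear results can be found in \cite{BHSW} for graphs and in \cite{Su} for local equations.

\section{Fractional Green function and domination of potentials}\label{sec-pot}

\subsection{A splitting of the Green operator}
For $\sigma>0$ we define
\[
G_\sigma:=\frac1{\Gamma(s)}\int_0^\sigma t^{s-1}P_t\rd t,\qquad Q_\sigma:=\int_\sigma^\infty\eta_\sigma(t)P_t\rd t,\qquad \eta_\sigma(t):=\frac{\sin\pi s}\pi\,\frac{\sigma^s}{t\,(t-\sigma)^s}.
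\]
We also set $\gamma_\sigma:=\sigma^s/\Gamma(1+s)\le2\sigma^s$ and $A_\sigma:=G_\sigma/\gamma_\sigma$. The function $\eta_\sigma$ is a probability density on $(\sigma,\infty)$; it is the classical law of a stable subordinator at its first passage above $\sigma$, see \cite[Chapter III]{Be}. Thus $A_\sigma$ and $Q_\sigma$ are averages of the heat semigroup. In particular they are symmetric, positivity preserving and contractive in every $L^q(M)$.

By Tonelli's theorem, operators of the form $\int_0^\infty b(t)P_t\rd t$ with $b\ge0$ are composed by convolving their weights $b$, and so they commute. The substitution $\xi=\frac{t(\tau-\sigma)}{\tau(t-\sigma)}$ gives
\[
\int_\sigma^t\eta_\sigma(\tau)(t-\tau)^{s-1}\rd\tau=t^{s-1}\,\frac{\sin\pi s}\pi\int_0^1\xi^{-s}(1-\xi)^{s-1}\rd\xi=t^{s-1}\qquad\text{for }t>\sigma .
\]
Therefore
\begin{equation}\label{split}
Q_\sigma G=\frac1{\Gamma(s)}\int_\sigma^\infty t^{s-1}P_t\rd t,\qquad G=G_\sigma+Q_\sigma G .
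\end{equation}
For admissible $\mu$, it follows that $Q_\sigma G\mu$ increases to $G\mu$ as $\sigma\to0$, and decreases a.e.\ to $0$ as $\sigma\to\infty$. We shall also use
\begin{equation}\label{commute}
G_\sigma+G_\eps Q_\sigma=G_\eps+G_\sigma Q_\eps,\qquad G_\sigma G\le C(s)\,\sigma^s\,G .
\end{equation}
The identity holds because, by \eqref{split}, adding the weight of $Q_\sigma Q_\eps G$ to that of either side gives the weight of $G$. The inequality follows from $\int_0^{\sigma\wedge t}\tau^{s-1}(t-\tau)^{s-1}\rd\tau\le C\sigma^st^{s-1}$, which is checked separately for $t\le2\sigma$ and $t>2\sigma$. Finally, \eqref{split} and the spectral theorem give
\begin{equation}\label{spectral}
G_\sigma\Ls w=w-Q_\sigma w\qquad\text{for all $w$ in the $L^2(M)$ domain of }\Ls .
\end{equation}

Let $K\subset M$ be compact. Moser's local Harnack inequality \cite{Mo}, applied along chains of charts, yields
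\begin{equation}\label{harnack}
p_t(x,y)\le C\,p_{t'}(x',y)\qquad\text{for }x,x'\in K,\quad t+1\le t'\le t+3,
\end{equation}
in each of the following situations:
\begin{itemize}
\item[(H1)] $t\ge\sigma>0$ and $y\in M$, with $C=C(K,\sigma)$;
\item[(H2)] $t>0$ and $y\notin D$, where $D\supset K$ is open and connected, with $C=C(K,D)$.
\end{itemize}
For (H2) one uses that $p_t(\cdot,y)$, extended by zero to $t\le0$, solves the heat equation in $\R\times D$.

\begin{lem}\label{lem-local}
\begin{itemize}
\item[(a)] For every ball $B$ and every $x_0\in M$, the function $G\one_B$ is locally bounded, and there is $C$ such that $C^{-1}\|\mu\|_{x_0}\le\int_BG\mu\rd x\le C\|\mu\|_{x_0}$ for all measures $\mu$. A measure is admissible if and only if its potential is finite at some point.
\item[(b)] If $\mu$ is admissible, then $Q_\sigma G\mu$ is locally bounded in $M$, and $G\mu$ is locally bounded in every ball $B$ with $\mu(B)=0$.
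\item[(c)] If $g\ge0$ and either $Gg$ or $Q_1g$ is finite at some point, then $A_\eps g\to g$ in $L^1_{loc}(M)$ as $\eps\to0$.
\end{itemize}
\end{lem}

\begin{proof}
From (H1) with $t'=t+1$ we get, for every measure $\mu$,
\begin{equation}\label{h1}
Q_\sigma G\mu(x)\le C\,G\mu(x')\qquad\text{for }x,x'\in K .
\end{equation}
We use (H2) with $t'=t+1$ when $t\ge1$, and average it over $t'\in(2,3)$ when $t<1$. This gives
\begin{equation}\label{h2}
\GM(x,y)\le C\,\GM(x',y)\qquad\text{for }x,x'\in K,\ y\notin D .
\end{equation}
Part (b) follows from these two inequalities, on choosing $x'$ with $G\mu(x')<\infty$.

By \eqref{h2} with $D=M\setminus\{y\}$, the function $\GM(\cdot,y)$ is bounded above and away from zero on compact subsets of $M\setminus\{y\}$. Hence $G\one_B$ is finite outside $\overline B$, and then $G\one_B\le\gamma_1+Q_1G\one_B$ is locally bounded by \eqref{h1}. It is locally bounded away from zero, because the heat kernel is positive and continuous. By \eqref{h2} with $K=\overline B\cup\{x_0\}$, it is comparable to $\GM(x_0,\cdot)$ outside a large ball. So $G\one_B$ is comparable on all of $M$ to the weight defining $\|\cdot\|_{x_0}$. Since $\int_BG\mu\rd x=\int_MG\one_B\rd\mu$, and since $G\mu(x_0)<\infty$ implies $\|\mu\|_{x_0}<\infty$, part (a) follows.

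In (c), there are $x'\in M$ and $t'\in(2,3)$ with $P_{t'}g(x')<\infty$. In particular $g\in L^1_{loc}(M)$. Take a compact set $K\ni x'$ and a ball $D\supset K$. As $t\to0$, we have $P_t(g\one_D)\to g\one_D$ in $L^1(M)$. Also $P_t(g\one_{M\setminus D})\to0$ in $L^1(K)$, by (H2) and dominated convergence. Thus $P_tg\to g$ in $L^1(K)$, and (c) follows.
\end{proof}

\subsection{The domination principle}
We call $H\in L^1_{loc}(M)$ \emph{supermedian} if $H\ge0$ and $Q_\sigma H\le H$ for all $\sigma>0$. Nonnegative constants, potentials of admissible measures and sums of supermedian functions are supermedian. The next lemma is a version of a classical principle, see \cite{BG}. We prove the almost everywhere form that we need.

\begin{lem}\label{lem-dom}
Let $f$ be an admissible function of either sign, and let $H$ be supermedian. If $Gf\le H$ a.e.\ in $\{f>0\}$, then $Gf\le H$ a.e.\ in $M$.
\end{lem}

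\begin{proof}
Replacing $H$ by $H+Gf_-$, we may assume $f\ge0$. Replacing $f$ by $f\one_{D_j}$ and using monotone convergence, we may assume $f\in L^1(M)$. Let $\phi:=(Gf-H)_+$ and $E:=\{\phi>0\}$, so that $f\one_E=0$. By \eqref{split},
\[
Gf-H\le G_\eps f+Q_\eps(Gf-H),\qquad\text{hence}\qquad \phi\le\one_E\,G_\eps f+Q_\eps\phi .
\]
We apply $G_\sigma$ and use \eqref{commute}:
\[
G_\eps\phi+G_\sigma Q_\eps\phi=G_\sigma\phi+G_\eps Q_\sigma\phi\le G_\sigma(\one_E\,G_\eps f)+G_\sigma Q_\eps\phi+G_\eps Q_\sigma\phi .
\]
The term $G_\sigma Q_\eps\phi\le G_\sigma Gf$ is finite a.e., again by \eqref{commute}. We cancel it and divide by $\gamma_\eps$, obtaining
\[
A_\eps\phi\le G_\sigma(\one_E\,A_\eps f)+A_\eps Q_\sigma\phi .
\]
As $\eps\to0$, the first term on the right tends in $L^1(M)$ to $G_\sigma(\one_Ef)=0$. Lemma \ref{lem-local}(c) applies to $\phi$ and $Q_\sigma\phi$, since both lie below the supermedian function $Gf$. Hence $\phi\le Q_\sigma\phi\le Q_\sigma Gf$. Letting $\sigma\to\infty$ gives $\phi=0$.
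\end{proof}

Taking $f=\one_B$ and $H$ constant, we see that $G\one_B\in L^\infty(M)$ for every ball $B$. Therefore finite measures are admissible, and $L^1(M)$ is continuously embedded in $L^1_{x_0,\GM}(M)$. It also follows that
\begin{equation}\label{Qzero}
\|Q_\sigma w\|_2\le\|P_\sigma w\|_2\to0\quad\text{as }\sigma\to\infty,\qquad\text{for all }w\in L^2(M).
\end{equation}
Indeed, otherwise $\Delta_M$ would have a nontrivial kernel in $L^2(M)$, necessarily made of constants. Then $1\in L^1(M)$ would be admissible, while $P_t1=1$ would give $G1\equiv\infty$.

\subsection{Control of potentials at infinity}
On a general manifold we have no pointwise decay of potentials at our disposal. The next lemma replaces it. Part (a) rests on the comparison between killing before and after subordination, see \cite{SV}.

\begin{lem}\label{lem-tail}
Let $\mu$ be admissible.
\begin{itemize}
\item[(a)] There are supermedian functions $H_j$ such that $H_j=G\mu$ in $M\setminus D_j$ and $H_j\downarrow0$ a.e.
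\item[(b)] Let $f_n\ge0$ converge to $f$ weakly in $L^1(D_j)$ for every $j$. If $Gf_n\uparrow U\le G\mu$, then $Gf=U$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Define $P^j_t$, $G^j$, $Q^j_\sigma$ as before, but with the Dirichlet heat kernel of $D_j$, extended by zero. These kernels increase to $p_t$. Thus $H_j:=G\mu-G^j\mu$ is nonnegative, equals $G\mu$ outside $D_j$, and decreases to $0$ a.e. Formula \eqref{split} holds for the new operators too, and $Q^j_\sigma\le Q_\sigma$. Hence
\[
Q_\sigma H_j\le Q_\sigma G\mu-Q^j_\sigma G^j\mu=\frac1{\Gamma(s)}\int_\sigma^\infty t^{s-1}\big(P_t\mu-P^j_t\mu\big)\rd t\le H_j .
\]

(b) The inequality $G(f_n\one_{M\setminus D_j})\le H_j$ holds outside $D_j$, hence in $M$ by Lemma \ref{lem-dom}. For $\psi\ge0$ bounded and compactly supported, $G\psi$ is bounded and we deduce
\[
0\le\int_M\psi\,Gf_n\rd x-\int_{D_j}f_n\,G\psi\rd x\le\int_M\psi H_j\rd x .
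\]
Letting $n\to\infty$ and then $j\to\infty$, we get $\int_M\psi U\rd x=\int_Mf\,G\psi\rd x=\int_M\psi\,Gf\rd x$.
\end{proof}

\section{Partial balayage of the initial data}\label{sec-data}

\subsection{Construction and basic properties}
Given a ball $D$, a number $\lambda>0$ and $W\in L^1(D)$, we consider the problem
\begin{equation}\label{var}
\text{maximize}\quad J_W(\rho):=\int_D\rho\,W\rd x-\frac12\int_D\rho\,G\rho\rd x\quad\text{among all }\rho\text{ with }0\le\rho\le\lambda\one_D .
\end{equation}
It will be used both here and in the proof of the comparison principle.

\begin{lem}\label{lem-var}
Problem \eqref{var} has a maximizer. Every maximizer $\rho$ satisfies
\begin{equation}\label{KKT}
W\le G\rho\ \text{ a.e.\ in }D\cap\{\rho<\lambda\},\qquad W\ge G\rho\ \text{ a.e.\ in }\{\rho>0\}.
\end{equation}
\end{lem}

\begin{proof}
The constraint set is convex and sequentially weak$^*$ compact in $L^\infty(D)$. If $\rho_n\to\rho$ weakly$^*$ in this set, then $G\rho_n\to G\rho$ pointwise and boundedly, because $G\one_D$ is bounded. So $J_W(\rho_n)\to J_W(\rho)$, and a maximizer exists. Its first variation gives $\int_D(\tilde\rho-\rho)(W-G\rho)\rd x\le0$ for every competitor $\tilde\rho$, which is \eqref{KKT}.
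\end{proof}

\begin{prop}\label{prop-bal}
Let $\mu$ be admissible and $\lambda>0$. There is a unique function $\mu_\lambda$ satisfying \eqref{bal}. For every admissible function $f$,
\begin{equation}\label{maximal}
f\le\lambda\text{ in }M\quad\text{and}\quad Gf\le G\mu\text{ in }M\setminus\Omega_\lambda\qquad\Longrightarrow\qquad Gf\le G\mu_\lambda\text{ in }M .
\end{equation}
Moreover, $G\mu_\lambda\uparrow G\mu$ as $\lambda\uparrow\infty$.
\end{prop}

\begin{proof}
Let $\rho_j$ be a maximizer of \eqref{var} with $D=D_j$ and $W=G\mu$. By \eqref{KKT} and Lemma \ref{lem-dom}, $G\rho_j\le G\mu$ in $M$. On the set $\{\rho_j>\rho_{j+1}\}\subseteq D_j$ we have $\rho_{j+1}<\lambda$, hence $G\rho_{j+1}=G\mu\ge G\rho_j$. Lemma \ref{lem-dom} with $H=0$ then gives $G\rho_j\le G\rho_{j+1}$ in $M$. Let $\mu_\lambda$ be the weak$^*$ limit in $L^\infty(M)$ of a subsequence of $\{\rho_j\}$. By Lemma \ref{lem-tail}(b), $G\rho_j\uparrow G\mu_\lambda\le G\mu$. In $D_j\cap\{G\mu_\lambda<G\mu\}$ we have $\rho_j=\lambda$ by \eqref{KKT}, and \eqref{bal} follows.

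Now let $\mu_\lambda$ be any function satisfying \eqref{bal}, and let $f$ be as in \eqref{maximal}. The set $\{f>\mu_\lambda\}$ lies outside $\Omega_\lambda$, so $Gf\le G\mu=G\mu_\lambda$ on it. Lemma \ref{lem-dom} yields \eqref{maximal}. Consequently the difference $g$ of two solutions of \eqref{bal} satisfies $Gg=0$. Then $A_\eps g=0$ by \eqref{split}, and $g=0$ by Lemma \ref{lem-local}(c).

Finally, \eqref{maximal} shows that $G\mu_\lambda$ is nondecreasing in $\lambda$ and that $G\mu_\lambda\ge G(\lambda\wedge Q_\sigma\mu)$. We let $\lambda\to\infty$ and then $\sigma\to0$.
\end{proof}

\begin{lem}\label{lem-tor}
Let $\mu$ be admissible and $S,\lambda,\sigma\in(0,\infty)$.
\begin{itemize}
\item[(a)] If $0\le g\le S$ and $Gg\le G\mu$, then
\[
Gg\le G\mu_\lambda+S\,\Tor(\Omega_\lambda)\qquad\text{and}\qquad S\,\Tor(\Omega_{2S})\le\operatorname*{ess\,sup}_M\,(G\mu_{2S}-Gg).
\]
\item[(b)] If $\|P_\sigma\mu\|_\infty\le S$, then $\Tor(\Omega_{2S})\le4\sigma^s$.
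\item[(c)] $\{A_\sigma\mu>\lambda\}\subseteq\Omega_\lambda$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The function $(g-\mu_\lambda)/S$ is a competitor in \eqref{torsion} for $E=\Omega_\lambda$, which gives the first inequality. If $f$ is a competitor for $E=\Omega_{2S}$, then \eqref{maximal} applies to $g+Sf$ at the level $2S$. So $S\,Gf\le G\mu_{2S}-Gg$, which gives the second.

(b) The function $g:=Q_\sigma\mu$ satisfies the hypotheses of (a), and
\[
G\mu_{2S}=G_\sigma\mu_{2S}+Q_\sigma G\mu_{2S}\le2S\gamma_\sigma+Q_\sigma G\mu\le4S\sigma^s+Gg .
\]

(c) We have $G\mu-G\mu_\lambda=G_\sigma\mu-G_\sigma\mu_\lambda+Q_\sigma(G\mu-G\mu_\lambda)\ge\gamma_\sigma(A_\sigma\mu-\lambda)$.
\end{proof}

\subsection{Estimates under a lower Ricci bound}
Under Assumption \ref{A-ric}, the Li-Yau inequality \cite[Theorem 2.2]{LY} states that every positive solution $h$ of the heat equation in $(0,\infty)\times M$ satisfies
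\begin{equation}\label{LY}
h(t_1,x_1)\le h(t_2,x_2)\left(\frac{t_2}{t_1}\right)^N\exp\left(\frac{r(x_1,x_2)^2}{2(t_2-t_1)}+C(N)\,k\,(t_2-t_1)\right)\qquad\text{for }0<t_1<t_2 .
\end{equation}

\begin{lem}\label{lem-ric}
Let $M$ satisfy Assumptions \ref{A-np} and \ref{A-ric}. Let $B=B_R(o)$ be any ball, and set $\sigma:=R^2/[2N(1+\sqrt kR)]$. There is $C=C(N,s)$ such that, for every measure $\mu$:
\begin{itemize}
\item[(a)] $\|P_{R^2}\mu\|_\infty\le C\,e^{CkR^2}\,\Theta_R(\mu)$;
\item[(b)] $\Tor(B)\ge\sigma^s/2$;
\item[(c)] $A_\sigma\mu\ge C^{-1}e^{-C\sqrt kR}\,\mu(B)/|B|$ in $B$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $r(y,z)<R$. By \eqref{LY}, $p_{R^2}(x,y)\le Ce^{CkR^2}p_{2R^2}(x,z)$. By the Bishop-Gromov theorem, $|B_R(z)|\le|B_{2R}(y)|\le Ce^{CkR^2}|B_R(y)|$. Averaging in $z$, we obtain
\[
p_{R^2}(x,y)\le Ce^{CkR^2}\int_{B_R(y)}\frac{p_{2R^2}(x,z)}{|B_R(z)|}\rd z .
\]
We integrate with respect to ${\rm d}\mu(y)$, exchange the integrals and use $P_{2R^2}1\le1$.

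(b) Let $r:=r(o,\cdot)$ and $\zeta:=(1-r^2/R^2)_+$. Laplacian comparison gives $\Delta_Mr^2\le2N(1+\sqrt k\,r)$ in the sense of distributions. By Kato's inequality, $\Delta_M\zeta\ge-1/\sigma$. Since $\zeta$ has compact support, we may test with the heat kernel and find $\partial_\tau P_\tau\zeta\ge-1/\sigma$. Therefore
\begin{equation}\label{zeta}
\zeta-P_\tau\zeta\le\left(1\wedge\frac\tau\sigma\right)\one_B\qquad\text{everywhere, for all }\tau>0 .
\end{equation}
The left-hand side has nonnegative integral, so its $L^1(M)$ norm is at most $2|B|(1\wedge\tau/\sigma)$. Hence
\[
f:=\frac s{\Gamma(1-s)}\int_0^\infty(\zeta-P_\tau\zeta)\,\tau^{-1-s}\rd\tau
\]
converges in $L^1(M)$, and \eqref{zeta} gives $f\le\sigma^{-s}/\Gamma(2-s)\le2\sigma^{-s}$.

Let $f_n$ be the same integral restricted to $\tau>1/n$. Then $f_n=g_n(-\Delta_M)\zeta$, where $0\le g_n(\xi)\uparrow\xi^s$. For any $b>0$, the spectral theorem shows, as in \eqref{spectral}, that $G_bf_n\to\zeta-Q_b\zeta$ in $L^2(M)$. As $f_n\to f$ in $L^1(M)$, we get $G_bf=\zeta-Q_b\zeta$. Letting $b\to\infty$ and using \eqref{Qzero}, we find $Gf=\zeta$. So $\sigma^sf/2$ is a competitor in \eqref{torsion} for $E=B$, and (b) follows.

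(c) By \eqref{zeta}, $P_{\sigma/2}\zeta(o)\ge1/2$. So there is $z\in B$ with $p_{\sigma/2}(o,z)\ge1/(2|B|)$. Let $x,y\in B$ and $\tau\in[3\sigma/4,\sigma]$. We apply \eqref{LY} in the first space variable from $(\sigma/2,o)$ to $(5\sigma/8,x)$, and then in the second from $(5\sigma/8,z)$ to $(\tau,y)$. Since $R^2/\sigma+k\sigma\le C(1+\sqrt kR)$, this gives
\[
p_\tau(x,y)\ge C^{-1}e^{-C\sqrt kR}\,|B|^{-1}.
\]
It remains to insert this bound into $A_\sigma\mu(x)\ge s\,\sigma^{-s}\int_{3\sigma/4}^\sigma\tau^{s-1}\int_Bp_\tau(x,y)\rd\mu(y)\rd\tau$.
\end{proof}

\section{Comparison principle and approximate solutions}\label{sec-comp}

\subsection{Comparison between potentials of WDS}
If $u$ is a WDS on $(0,T)$ with datum $\mu$, we set
\[
U(t):=G\mu-\int_0^tu^m(\tau)\rd\tau\qquad\text{for all }t\in[0,T).
\]
Then $0\le U(t)\le G\mu$, and $U(t)=Gu(t)$ for a.e.\ $t$. The curve $U$ is nonincreasing, and belongs to $W^{1,1}_{loc}([0,T);L^1(D_j))$ for all $j$. We associate $V$ with $v$, and $U_n$ with $u_n$, in the same way.

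\begin{prop}\label{prop-comp}
Let $u,v$ be WDS on $(0,T)$ with data $\mu,\nu$. If $G\mu\le G\nu$, then $U(t)\le V(t)$ for all $t\in[0,T)$. In particular, if $\mu=\nu$, then $u=v$ a.e.
\end{prop}

\begin{proof}
We may assume $T<\infty$.

\smallskip\noindent\textbf{Regularization of $u$.} Fix $\sigma>0$ and $h\in(0,T)$. For $0\le t<T-h$ let
\[
z(t):=\frac1h\int_t^{t+h}Q_\sigma u(\tau)\rd\tau,\qquad\text{so that}\qquad Gz(t)=\frac1h\int_t^{t+h}Q_\sigma U(\tau)\rd\tau\le G\mu .
\]
Since $Q_\sigma1\le1$, Jensen's inequality gives
\begin{equation}\label{jensen}
z^m(t)\le\frac1h\int_t^{t+h}Q_\sigma\big(u^m(\tau)\big)\rd\tau=\frac1h\,Q_\sigma\big(U(t)-U(t+h)\big)=-\partial_tGz(t).
\end{equation}
In particular $z^m(t)\le h^{-1}Q_\sigma G\mu$. Fix $j$ and write $D:=D_j$. By Lemma \ref{lem-local}(b), there is $\lambda>0$ such that $z(t)\le\lambda$ in $D$ for all $t$. With $H_j$ from Lemma \ref{lem-tail}(a), define
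\[
W(t):=Gz(t)-V(t)-H_j .
\]
Then $W\in W^{1,1}((0,T-h);L^1(D))$, and
\begin{equation}\label{Wprop}
W(0)\le0,\qquad W(t)\le0\ \text{ in }M\setminus D,\qquad \partial_tW\le v^m-z^m .
\end{equation}

\smallskip\noindent\textbf{A Lyapunov functional.} Let $\Phi(t)$ be the maximum in \eqref{var} for $W=W(t)$, with the above $D$ and $\lambda$. Then $\Phi(0)=0$ and $|\Phi(t)-\Phi(t')|\le\lambda\|W(t)-W(t')\|_{L^1(D)}$, so $\Phi$ is absolutely continuous. For a.e.\ $t$, both $\Phi$ and $W$ are differentiable at $t$, the inequalities \eqref{Wprop} hold, and $V(t)=Gv(t)$. Fix such a $t$, and let $\rho$ be a maximizer at time $t$. Since $\Phi(t-\delta)\ge J_{W(t-\delta)}(\rho)$ for small $\delta>0$, we have
\begin{equation}\label{Phi}
\Phi'(t)\le\int_D\rho\,\partial_tW(t)\rd x\le\int_D\rho\,\big(v^m(t)-z^m(t)\big)\rd x .
\end{equation}

\smallskip\noindent\textbf{The sign of $\Phi'$.} We claim that $\rho\le z(t)-v(t)$ in $\{\rho>0\}$. This is an inequality of Lewy-Stampacchia type, cf.\ \cite{LS}. Set
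\[
f:=z(t)-v(t)-\rho,\qquad F:=W(t)-G\rho=Gf-H_j .
\]
The function $f$ is admissible. In $D\cap\{f>0\}$ we have $\rho<z(t)\le\lambda$, so $F\le0$ there by \eqref{KKT}. Outside $D$ we have $F\le0$ by \eqref{Wprop}. Lemma \ref{lem-dom} shows that $F\le0$ in the whole of $M$. By \eqref{KKT} again, $F=0$ in $\{\rho>0\}$. On this set, therefore,
\[
0\le F-Q_\eps F=G_\eps f-(H_j-Q_\eps H_j)\le G_\eps f\qquad\forall\eps>0 .
\]
Dividing by $\gamma_\eps$ and applying Lemma \ref{lem-local}(c) to $f_\pm$, we obtain $f\ge0$ in $\{\rho>0\}$. This proves the claim, and \eqref{Phi} gives $\Phi'(t)\le0$.

\smallskip\noindent\textbf{Conclusion.} We have shown that $\Phi(t)\le0$ for all $t$. If $E:=D\cap\{W(t)>0\}$ had positive measure, then $J_{W(t)}(\delta\one_E)$ would be positive for small $\delta>0$. Hence $W(t)\le0$ in $M$, and so
\[
Q_\sigma U(t+h)\le Gz(t)\le V(t)+H_j .
\]
Letting $j\to\infty$ and then $h\to0$, we get $Q_\sigma U(t)\le V(t)$. Letting $\sigma\to0$, we get $U(t)\le V(t)$ whenever $U(t)=Gu(t)$, hence for all $t$ by continuity. If $\mu=\nu$, then $U=V$, and differentiation in time gives $u=v$.
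\end{proof}

\subsection{From mild solutions to WDS}
We call a WDS on $(0,\infty)$ \emph{regular} if \eqref{wds} holds for every $t>0$ and
\begin{equation}\label{BC}
a^\alpha u(a)\le b^\alpha u(b)\qquad\text{for all }0<a<b .
\end{equation}
As in \cite{BV1}, inserting \eqref{BC} into \eqref{wds} shows that a regular WDS satisfies
\begin{equation}\label{fund}
\big(a^\alpha u(a)\big)^m\le\frac{U(a)-U(b)}{\int_a^b\tau^{-m\alpha}\rd\tau}\le\big(b^\alpha u(b)\big)^m\qquad\text{for all }0<a<b .
\end{equation}
Taking $a=t$ and $b\to\infty$ gives \eqref{pointwise}. Taking $a=t$ and $b=2t$ gives
\begin{equation}\label{doubling}
2^{-m\alpha}\,t\,u^m(t)\le U(t)-U(2t).
\end{equation}
Also, the nonnegative function $b^\alpha u(b)-a^\alpha u(a)$ has potential $b^\alpha U(b)-a^\alpha U(a)$. By Lemma \ref{lem-local}(a), every regular WDS thus belongs to $C^0((0,\infty);L^1_{x_0,\GM}(M))$. In particular, by Proposition \ref{prop-comp}, two regular WDS with the same datum agree at every time.

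We need the following consequences of the theory of B\'enilan, Crandall and Pierre \cite{BC,CP}. They are contained in \cite[Proposition 5.1]{BBGM} and its proof, which use neither Assumption \ref{A-ric} nor Assumption \ref{A-FK}. For $0\le u_0\in L^1(M)\cap L^\infty(M)$ there is a nonnegative \emph{mild solution} $u\in C^0([0,\infty);L^1(M))$. It is nondecreasing with respect to $u_0$, it satisfies \eqref{BC}, and $\|u(t)\|_q\le\|u_0\|_q$ for $1\le q\le\infty$. On $[0,t]$ it is the uniform $L^1(M)$ limit, as $n\to\infty$, of the step functions given by the scheme
\begin{equation}\label{euler}
y_0=u_0,\qquad y_i+\tfrac tn\,\Ls(y_i^m)=y_{i-1}\quad(1\le i\le n).
\end{equation}
Here $0\le y_i\le\|u_0\|_\infty$, and $y_i^m$ belongs to the $L^2(M)$ domain of $\Ls$.

\begin{prop}\label{prop-fun}
Every admissible function $u_0\ge0$ generates a regular WDS $u$, which belongs to $C^0([0,\infty);L^1_{x_0,\GM}(M))$ with $u(0)=u_0$. It is nondecreasing with respect to $u_0$, and $\|u(t)\|_q\le\|u_0\|_q$ for $1\le q\le\infty$.
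\end{prop}

\begin{proof}
Suppose first that $u_0\in L^1(M)\cap L^\infty(M)$. Let $u$ be the mild solution and $w:=\int_0^tu^m\rd\tau$. Summing \eqref{euler} and using \eqref{spectral}, we get
\[
(I-Q_\sigma)\,\frac tn\sum_{i=1}^ny_i^m=G_\sigma(u_0-y_n).
\]
We let $n\to\infty$ in $L^1(M)$ and find $w-Q_\sigma w=G_\sigma u_0-G_\sigma u(t)$. Since $w\in L^2(M)$, \eqref{Qzero} and monotone convergence give \eqref{wds} as $\sigma\to\infty$.

In general, let $u_n$ be the mild solution with datum $u_{0,n}:=(u_0\wedge n)\one_{D_n}$. The sequence $u_n$ increases to a function $u$. By monotone convergence, $u$ inherits \eqref{wds}, \eqref{BC}, the ordering and the $L^q$ bounds. Subtracting the identities \eqref{wds} gives
\[
0\le G\big(u(t)-u_n(t)\big)\le G(u_0-u_{0,n}).
\]
By Lemma \ref{lem-local}(a), $u_n(t)\to u(t)$ in $L^1_{x_0,\GM}(M)$, uniformly for $t\ge0$. This proves the continuity.
\end{proof}

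\subsection{Stability along increasing potentials}

\begin{prop}\label{prop-stab}
Let $\mu$ be admissible, and let $u_n$ be regular WDS whose data $\nu_n$ satisfy $G\nu_n\uparrow G\mu$. Then there is a regular WDS $u$ with datum $\mu$ such that $u_n(t)\to u(t)$ a.e.\ in $M$, for every $t>0$.
\end{prop}

\begin{proof}
By Proposition \ref{prop-comp}, $U_n(t)$ increases to a limit $U(t)\le G\mu$. By \eqref{pointwise},
\begin{equation}\label{domin}
u_n^m(t)\le\frac\alpha t\,G\mu\in L^1_{loc}(M).
\end{equation}
Let $u:=\liminf_nu_n$ and $\bar u:=\limsup_nu_n$. The middle term of \eqref{fund}, written for $u_n$, converges a.e. Hence
\begin{equation}\label{interlace}
a^\alpha u(a)\le a^\alpha\bar u(a)\le b^\alpha u(b)\qquad\text{for all }0<a<b .
\end{equation}
Call $t$ \emph{good} if all the nondecreasing functions $\tau\mapsto\tau^\alpha\int_{D_j}u(\tau)\rd x$ are continuous at $t$. All but countably many times are good. At a good time, \eqref{interlace} forces $\bar u(t)=u(t)$. Then $u_n(t)\to u(t)$ in $L^1_{loc}(M)$ by \eqref{domin}, and $Gu(t)=U(t)$ by Lemma \ref{lem-tail}(b).

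By dominated convergence, $U(a)-U(b)=\int_a^bu^m\rd\tau$ for all $0<a<b$. From $U_n(a)\le U(a)\le G\mu$ we see that $G\nu_n\le\lim_{a\to0}U(a)\le G\mu$ for every $n$. Therefore $U(t)=G\mu-\int_0^tu^m\rd\tau$ for all $t>0$.

Finally, let $t>0$ be arbitrary, and take good times $a<t<b$. By \eqref{interlace},
\[
a^\alpha U(a)\le t^\alpha Gu(t)\le t^\alpha G\bar u(t)\le b^\alpha U(b).
\]
Letting $a,b\to t$, we get $Gu(t)=G\bar u(t)=U(t)$. As $u\le\bar u$, this also gives $\bar u(t)=u(t)$.
\end{proof}

\section{Proofs of the main results}\label{sec-proofs}

\subsection{Proof of Theorem \ref{thm-wp}}
Uniqueness is contained in Proposition \ref{prop-comp}. By \eqref{split}, the functions $\nu_n:=Q_{1/n}\mu$ are admissible and $G\nu_n\uparrow G\mu$. Propositions \ref{prop-fun} and \ref{prop-stab} therefore provide a regular WDS $u$ with datum $\mu$. Property (i), the time monotonicity and \eqref{pointwise} were established in Section \ref{sec-comp}. For later use, we note that Fatou's lemma gives
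\begin{equation}\label{massle}
\|u(t)\|_1\le\mu(M).
\end{equation}

The first assertion of (iii) is Proposition \ref{prop-comp}. The second follows from the construction, since $\mu\le\nu$ implies $Q_{1/n}\mu\le Q_{1/n}\nu$. For the third, let $\tilde v$ be the WDS with datum $\nu+(\mu-\nu)_+$. Then $\tilde v\ge u\vee v$, and \eqref{wds} gives
\[
G[(u(t)-v(t))_+]\le G\tilde v(t)-Gv(t)\le G[(\mu-\nu)_+].
\]

It remains to show that $g:=u(t)$ is locally bounded. By \eqref{pointwise}, for every ball $B$,
\[
g\le1+g^m\le1+\frac\alpha t\Big[G(g\one_{M\setminus B})+Q_1G(g\one_B)+G_1(g\one_B)\Big].
\]
The first two terms in brackets are locally bounded in $B$, by Lemma \ref{lem-local}(b). For $\tau\le1$ we have the standard local bound $p_\tau\le C_B\,\tau^{-N/2}$ on $B\times B$. By interpolation, $P_\tau$ maps $L^q(B)$ to $L^{\tilde q}(B)$, for $q\le\tilde q$, with norm at most $C\tau^{-\frac N2(1/q-1/\tilde q)}$. So $G_1$ maps $L^q(B)$ to $L^{\tilde q}(B)$ when $0\le1/q-1/\tilde q<2s/N$. For such exponents, $g\in L^q_{loc}(M)$ implies $g\in L^{\tilde q}_{loc}(M)$. Starting from $q=1$, we reach $\tilde q=\infty$ in finitely many steps. \qed

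\subsection{Proof of Theorem \ref{thm-two}}
By Proposition \ref{prop-fun}, the WDS with datum $\mu_\lambda$ is bounded by $\lambda$. Its potential at time $t$ is thus at least $G\mu_\lambda-t\lambda^m$. By Proposition \ref{prop-comp}, for any WDS $v$ with datum $\nu$,
\begin{equation}\label{key}
G\nu\ge G\mu_\lambda\qquad\Longrightarrow\qquad V(t)\ge G\mu_\lambda-t\lambda^m\quad\forall t>0 .
\end{equation}

\smallskip\noindent\textbf{Lower bound.} We may assume that $u(t)$ is bounded. Let $S>\|u(t)\|_\infty$. We use the second inequality of Lemma \ref{lem-tor}(a) with $g=u(t)$, and then \eqref{key} with $\lambda=2S$:
\[
S\,\Tor(\Omega_{2S})\le\operatorname*{ess\,sup}_M\,\big(G\mu_{2S}-U(t)\big)\le t\,(2S)^m .
\]
Hence $\Lambda_\mu(t)\le2S\vee2^{m\alpha}S=2^{m\alpha}S$. We let $S\downarrow\|u(t)\|_\infty$.

\smallskip\noindent\textbf{Upper bound.} Fix $\lambda>0$ with $\Tor(\Omega_\lambda)<\infty$; if there is none, there is nothing to prove. For integers $n\ge\lambda$, let $u_n$ be the WDS whose datum is the partial balayage $\mu_n$. Then $S:=\|u_n(t)\|_\infty\le n$, and we may assume $S>0$. Since $G\mu_\lambda\le G\mu_n\le G\mu$, the first inequality of Lemma \ref{lem-tor}(a) and \eqref{key} give
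\[
U_n(t)\le G\mu_\lambda+S\,\Tor(\Omega_\lambda),\qquad U_n(2t)\ge G\mu_\lambda-2t\lambda^m .
\]
When we insert these bounds into \eqref{doubling}, the possibly unbounded term $G\mu_\lambda$ cancels. We are left with
\[
2^{-m\alpha}S^m\le\frac{S\,\Tor(\Omega_\lambda)}t+2\lambda^m\le3\left[\frac{S\,\Tor(\Omega_\lambda)}t\vee\lambda^m\right].
\]
As $S$ is finite and $1/m<\alpha$, it follows that
\[
\|u_n(t)\|_\infty\le\left(3\cdot2^{m\alpha}\right)^\alpha\left[\lambda\vee\left(\frac{\Tor(\Omega_\lambda)}t\right)^\alpha\right].
\]
By Propositions \ref{prop-bal} and \ref{prop-stab} and by uniqueness, $u_n(t)\to u(t)$ a.e. Taking the infimum over $\lambda$ completes the proof of \eqref{two-sided}.

Estimate \eqref{heat-bound} is trivial if $\mu=0$ or $\|P_\sigma\mu\|_\infty=\infty$. Otherwise we choose $\lambda=2\|P_\sigma\mu\|_\infty$ and use Lemma \ref{lem-tor}(b). \qed

\subsection{Proof of Theorem \ref{thm-ricci}}
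The upper bound in \eqref{ricci} follows from \eqref{heat-bound} with $\sigma=R^2$ and Lemma \ref{lem-ric}(a). For the lower bound, let $B$ and $\sigma$ be as in Lemma \ref{lem-ric}, and let $\ell$ be the right-hand side of Lemma \ref{lem-ric}(c). If $\lambda<\ell$, then $B\subseteq\Omega_\lambda$ by Lemma \ref{lem-tor}(c), so that $\Tor(\Omega_\lambda)\ge\Tor(B)\ge\sigma^s/2$. Hence
\[
\Lambda_\mu(t)\ge\ell\wedge\left(\frac{\sigma^s}{2t}\right)^\alpha .
\]
We take the supremum over the center of $B$ and apply \eqref{two-sided}.

To prove (i)--(iii), we note that by the Bishop-Gromov theorem
\begin{equation}\label{BGr}
\Theta_R(\mu)\ge e^{-C(N,k)R}\,\Theta_1(\mu)\qquad\forall R\ge1 .
\end{equation}

(i) If $\Theta_1(\mu)<\infty$, then $u(t)$ is bounded for all $t>0$, by \eqref{ricci} with $R=1$. If $\Theta_1(\mu)=\infty$, then $\Theta_R(\mu)=\infty$ for all $R\ge1$. Letting $R\to\infty$ in the lower bound gives $\|u(t)\|_\infty=\infty$ for all $t>0$.

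(ii) One inequality is the upper bound in \eqref{ricci}. For the other, let $\|u(t)\|_\infty<S<\infty$, and choose $R$ such that $(R^{2s}/t)^\alpha=CS$, with $C$ as in \eqref{ricci}. The lower bound forces $\Theta_R(\mu)<CS$. So the infimum in (ii) is at most $CS$.

(iii) By \eqref{ricci} and \eqref{BGr}, there is $C_1=C_1(N,k,s,m)$ such that
\[
\|u(t)\|_\infty\ge C_1^{-1}\left[e^{-C_1R}\,\Theta_1(\mu)\wedge(R^s/t)^\alpha\right]\qquad\forall R\ge1 .
\]
For large $t$ we take $R=\frac\alpha{2C_1}\log t$. The first term in brackets becomes $t^{-\alpha/2}\Theta_1(\mu)$, which eventually exceeds the second. \qed

\begin{proof}[Proof of Corollary \ref{cor-FK}]
(a) By \eqref{FK-cons}, $\|P_\sigma\mu\|_\infty\le Ca\,\sigma^{-N/2}$. We use \eqref{heat-bound} with $\sigma=(t\,a^{m-1})^{2\vartheta_1}$.

(b) For $\sigma\ge1$, we write $P_\sigma=P_{1/2}P_{\sigma-1}P_{1/2}$ and estimate the middle factor in $L^2(M)$. This gives $\|P_\sigma\mu\|_\infty\le Ca\,e^{-\lambda_1(M)(\sigma-1)}$. We use \eqref{heat-bound} with $\sigma=1+\frac\alpha{\lambda_1(M)}\log(t\,a^{m-1})$, for which $\|P_\sigma\mu\|_\infty\le Ct^{-\alpha}$.

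(c) We argue as in \cite[Section 6.3]{BBGM}, with \eqref{split} in place of a splitting in space. By \eqref{FK-cons}, the kernel of $Q_1G$ is at most $C\wedge\GM$, so $Q_1G\mu\le Ca$. Let $u_n$ be the WDS with datum $\mu_n$, and $S:=\|u_n(t)\|_\infty\le n$. By \eqref{pointwise} and \eqref{split},
\[
(m-1)\,t\,u_n^m(t)\le G_1u_n(t)+Q_1G\mu\le2S+Ca .
\]
Thus $S\le C[t^{-\alpha}\vee(a/t)^{1/m}]$, and the second term is the larger one when $t\ge a^{1-m}$. We let $n\to\infty$.

(d) By \eqref{FK-cons}, $\Theta_R(\mu)\le Ca\,R^{-N}$ for $R\le1$. We use \eqref{ricci} with $R=1\wedge(t\,a^{m-1})^{\vartheta_1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-mass}}
Suppose first that $\mu\ne0$ is supported in a closed ball $K$. Averaging \eqref{harnack} over $x'\in K$, in case (H1), gives $p_1(x,y)\le C$ for $x\in K$ and $y\in M$. Hence $Q_1\mu\in L^1(M)\cap L^\infty(M)$. Let $v$ be the WDS with datum $Q_1\mu$. Since $V\le U$ by Proposition \ref{prop-comp},
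\[
0\le w:=\int_0^tu^m\rd\tau=G\mu-U(t)\le G\mu-V(t)=G_1\mu+\int_0^tv^m\rd\tau\in L^1(M).
\]
By \eqref{split}, $w-Q_\sigma w=G_\sigma\mu-G_\sigma u(t)$. We integrate over $M$ and divide by $\gamma_\sigma$. The operators are symmetric, $u(t)\in L^1(M)$ by \eqref{massle}, and $A_\sigma1\to1$ everywhere and boundedly as $\sigma\to0$. We thus obtain
\begin{equation}\label{loss}
\mu(M)-\|u(t)\|_1=\lim_{\sigma\to0}\frac1{\gamma_\sigma}\int_Mw\,(1-Q_\sigma1)\rd x .
\end{equation}

If $M$ is stochastically complete, then $Q_\sigma1=1$, so $\|u(t)\|_1=\mu(M)$. For a general admissible $\mu$, comparison with the datum $\one_{D_j}\mu$ gives $\|u(t)\|_1\ge\mu(D_j)$ for all $j$. Together with \eqref{massle}, this proves the first assertion.

If $M$ is not stochastically complete, then $P_\tau1\le P_11<1$ everywhere for $\tau\ge1$, because $M$ is connected (see \cite{Gr}). For $\sigma<1\le\tau$ we have $\eta_\sigma(\tau)/\gamma_\sigma\ge C^{-1}\tau^{-1-s}$. So the limit in \eqref{loss} is at least $C^{-1}\int_Mw\,(1-P_11)\rd x$. This is positive, since $w=0$ would imply $u=0$ on $(0,t)\times M$, and then $G\mu=0$ by \eqref{wds}. \qed

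\section{Open problems}\label{sec-open}

The following questions are not settled by the above arguments.
\begin{itemize}
\item \textit{Signed solutions.} Inequality \eqref{jensen} relies on the convexity of $u\mapsto u^m$ on $[0,\infty)$. Does Proposition \ref{prop-comp} hold for the nonlinearity $|u|^{m-1}u$?
\item \textit{Data with infinite potential.} The right-hand side of \eqref{heat-bound} is meaningful for data that do not decay, and on $s$-parabolic manifolds. What is the largest uniqueness class in those settings?
\item \textit{Initial traces.} For a solution given only at positive times, $Gu(t)$ increases as $t\downarrow0$. On which manifolds must the limit be the potential of a measure on $M$?
\item \textit{Asymptotic profiles.} On $\mathbb H^N$, does $t^\alpha(\log t)^{-s\alpha}\|u(t)\|_\infty$ converge as $t\to\infty$ for data of finite mass, and what is the limiting shape of the solution?
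\end{itemize}

\begin{thebibliography}{99}

\bibitem{AC} D.G. Aronson, L.A. Caffarelli, \emph{The initial trace of a solution of the porous medium equation}, Trans. Amer. Math. Soc. 280 (1983), 351--366.

\bibitem{BC} P. B\'enilan, M.G. Crandall, \emph{Regularizing effects of homogeneous evolution equations}, in ``Contributions to Analysis and Geometry'', Johns Hopkins Univ. Press, Baltimore, 1981, 23--39.

\bibitem{BCP} P. B\'enilan, M.G. Crandall, M. Pierre, \emph{Solutions of the porous medium equation in $\R^N$ under optimal conditions on initial values}, Indiana Univ. Math. J. 33 (1984), 51--87.

\bibitem{BBGG} E. Berchio, M. Bonforte, D. Ganguly, G. Grillo, \emph{The fractional porous medium equation on the hyperbolic space}, Calc. Var. Partial Differential Equations 59 (2020), Paper No. 169.

\bibitem{BBGM} E. Berchio, M. Bonforte, G. Grillo, M. Muratori, \emph{The fractional porous medium equation on noncompact Riemannian manifolds}, Math. Ann. 389 (2024); arXiv:2109.10732.

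\bibitem{BSV} E. Berchio, F. Santagati, M. Vallarino, \emph{The fractional porous medium equation on graphs}, arXiv:2606.23360.

\bibitem{Be} J. Bertoin, ``L\'evy Processes''. Cambridge University Press, Cambridge, 1996.

\bibitem{BHSW} D. Bianchi, B. Hua, A.G. Setti, R.K. Wojciechowski, \emph{Nonlinear parabolic characterizations of stochastic completeness at infinity on weighted graphs}, arXiv:2608.11931.

\bibitem{BG} R.M. Blumenthal, R.K. Getoor, ``Markov Processes and Potential Theory''. Academic Press, New York, 1968.

\bibitem{BE} M. Bonforte, J. Endal, \emph{Nonlocal nonlinear diffusion equations. Smoothing effects, Green functions, and functional inequalities}, J. Funct. Anal. 284 (2023), Paper No. 109831.

\bibitem{BV1} M. Bonforte, J.L. V\'azquez, \emph{A priori estimates for fractional nonlinear degenerate diffusion equations on bounded domains}, Arch. Ration. Mech. Anal. 218 (2015), 317--362.

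\bibitem{BV2} M. Bonforte, J.L. V\'azquez, \emph{Fractional nonlinear degenerate diffusion equations on bounded domains part I. Existence, uniqueness and upper bounds}, Nonlinear Anal. 131 (2016), 363--398.

\bibitem{CF} L.A. Caffarelli, A. Friedman, \emph{Asymptotic behavior of solutions of $u_t=\Delta u^m$ as $m\to\infty$}, Indiana Univ. Math. J. 36 (1987), 711--728.

\bibitem{Ch} D. Chang, \emph{On the well-posedness of porous medium equations on general metric measure spaces}, arXiv:2607.20894.

\bibitem{CH} R. Chen, B. Hua, \emph{Nonlocal characterizations of stochastic completeness on complete Riemannian manifolds}, arXiv:2604.20205.

\bibitem{CP} M.G. Crandall, M. Pierre, \emph{Regularizing effects for $u_t+A\varphi(u)=0$ in $L^1$}, J. Funct. Anal. 45 (1982), 194--212.

\bibitem{CGM} D.-E. von Criegern, G. Grillo, D.D. Monticelli, \emph{Fractional porous medium equation on manifolds with nonnegative Ricci curvature: existence of solutions and smoothing effects via potential methods}, arXiv:2609.12954.

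\bibitem{dPQRV} A. de Pablo, F. Quir\'os, A. Rodr\'iguez, J.L. V\'azquez, \emph{A general fractional porous medium equation}, Comm. Pure Appl. Math. 65 (2012), 1242--1284.

\bibitem{Gr} A. Grigor'yan, ``Heat Kernel and Analysis on Manifolds''. American Mathematical Society and International Press, 2009.

\bibitem{GMoP} G. Grillo, D.D. Monticelli, F. Punzo, \emph{The porous medium equation on noncompact manifolds with nonnegative Ricci curvature: a Green function approach}, arXiv:2402.18706.

\bibitem{GMP1} G. Grillo, M. Muratori, F. Punzo, \emph{Fractional porous media equations: existence and uniqueness of weak solutions with measure data}, Calc. Var. Partial Differential Equations 54 (2015), 3303--3335.

\bibitem{GMP2} G. Grillo, M. Muratori, F. Punzo, \emph{The porous medium equation with measure data on negatively curved Riemannian manifolds}, J. Eur. Math. Soc. 20 (2018), 2769--2812.

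\bibitem{GMP3} G. Grillo, M. Muratori, F. Punzo, \emph{Uniqueness of very weak solutions for a fractional filtration equation}, arXiv:1905.07717.

\bibitem{GS} B. Gustafsson, M. Sakai, \emph{Properties of some balayage operators, with applications to quadrature domains and moving boundary problems}, Nonlinear Anal. 22 (1994), 1221--1245.

\bibitem{LS} H. Lewy, G. Stampacchia, \emph{On the smoothness of superharmonics which solve a minimum problem}, J. Analyse Math. 23 (1970), 227--236.

\bibitem{LY} P. Li, S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.

\bibitem{Mo} J. Moser, \emph{A Harnack inequality for parabolic differential equations}, Comm. Pure Appl. Math. 17 (1964), 101--134.

\bibitem{Pi} M. Pierre, \emph{Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$ with initial datum a measure}, Nonlinear Anal. 6 (1982), 175--187.

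\bibitem{RS} N. Roidos, Y. Shao, \emph{The fractional porous medium equation on manifolds with conical singularities}, Evol. Equ. Control Theory, doi:10.3934/eect.2021026.

\bibitem{SV} R. Song, Z. Vondra\v{c}ek, \emph{Potential theory of subordinate killed Brownian motion in a domain}, Probab. Theory Related Fields 125 (2003), 578--592.

\bibitem{Su} P. S\"urig, \emph{Conservation of mass for solutions of Leibenson's equation on Riemannian manifolds}, arXiv:2609.02732.

\bibitem{V1} J.L. V\'azquez, \emph{Barenblatt solutions and asymptotic behaviour for a nonlinear fractional heat equation of porous medium type}, J. Eur. Math. Soc. 16 (2014), 769--803.

\bibitem{V2} J.L. V\'azquez, \emph{The mesa problem for the fractional porous medium equation}, Interfaces Free Bound. 17 (2015).

\bibitem{V3} J.L. V\'azquez, \emph{Fundamental solution and long time behaviour of the porous medium equation in hyperbolic space}, J. Math. Pures Appl. 104 (2015), 454--484.

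\end{thebibliography}
\end{document}
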